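# Accessibility of typical points in the boundary of a basin which is not completely invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let A be a simply connected attracting or parabolic basin of a rational map f, not assumed completely invariant. Suppose the complement of A is path-connected. We prove that almost every point is accessible from A for every ergodic measure of positive entropy on ∂A, and that the topological entropy of f on ∂A is log deg(f|A). We also prove that all repelling cycles in ∂A are accessible, with at most 2 deg f − 3 exceptions. Nothing is assumed about the recurrence of critical points.*

*With no topological hypothesis, we prove that a measure of positive entropy violating these conclusions must charge the impression of a single prime end. For an attracting basin, every inaccessible repelling cycle meets one of finitely many impressions.*

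## Introduction.

Let $f:\overline{\mathbb C}\to\overline{\mathbb C}$ be a rational map of degree $d\ge2$. Let $A$ be a simply connected immediate basin of an attracting or parabolic periodic point $p$. Passing to an iterate, we assume $f(A)=A$, and we put $m=\deg(f|_A)\ge 2$. A point $x\in\partial A$ is *accessible* if some curve in $A$ converges to $x$.

Przytycki [P1] proved that almost every point of $\partial A$ is accessible, for every invariant measure of positive Lyapunov exponent, provided $f^{-1}(A)=A$. More precisely, he needs the inverse branches along the orbit to send $A$ into $A$; this is his condition (0.3). Without it two questions arise, see [P1, Remark 0.7] and [P2, Problems 1.1 and 1.3]:

- Are periodic sources, and typical points, of $\partial A$ accessible?
- Is $h_{\rm top}(f|_{\partial A})=\log m$?

Denote by $V$ the set of critical values of $f$. The points of $\bigcup_{j\ge0}f^j(V)$ are called *postcritical*.

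**Theorem A.** *Suppose that $\overline{\mathbb C}\setminus A$ is path-connected. Then:*

1. *For every ergodic invariant probability measure $\mu$ on $\partial A$ with $h_\mu(f)>0$, $\mu$-almost every point is accessible.*
2. *$h_{\rm top}(f|_{\partial A})=\log m$.*
3. *The number of inaccessible repelling cycles in $\partial A$ is at most $\sharp(V\setminus A)\le 2d-1-m$.*

*For 1 and 2 it suffices that each postcritical point outside $A$ can be joined to an accessible point by a path in $\overline{\mathbb C}\setminus A$.*

Path-connectedness does not give accessibility for topological reasons: in a comb, most points of a tooth approached by other teeth from both sides are inaccessible. Part 3 is an inequality of Fatou–Shishikura type.

The next two theorems have no topological hypothesis. Let $R:\mathbb D\to A$ be a Riemann map. For $\zeta\in\partial\mathbb D$, the *impression* $I(\zeta)$ is the set of all limits of $R(u)$ as $u\to\zeta$. Impressions are continua, possibly points, and they cover $\partial A$.

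**Theorem B.** *Let $\mu$ be an ergodic invariant probability measure on $\partial A$ with $h_\mu(f)>0$. If $\mu(I(\zeta))=0$ for each $\zeta$, then $\mu$-almost every point is accessible and $h_\mu(f)\le\log m$.*

**Theorem C.** *Let $p$ be attracting. There is a union $\mathcal I$ of at most $2d-1-m$ impressions with the following property. If $\mu$ is an ergodic invariant probability measure on $\partial A$ of positive Lyapunov exponent and ${\rm supp}\,\mu\cap\mathcal I=\emptyset$, then $\mu$-almost every point is accessible. In particular every repelling cycle in $\partial A\setminus\mathcal I$ is accessible.*

For one class of maps the method answers both questions completely.

**Proposition 0.1.** *Suppose that $f$ has real coefficients and $V\subset\mathbb R\cup\{\infty\}$. Then every repelling periodic point in $\partial A$ is accessible. So is almost every point for each ergodic measure on $\partial A$ of positive Lyapunov exponent. Moreover $h_{\rm top}(f|_{\partial A})=\log m$.*

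**Remark 0.2 (what is not proved).** This paper does not settle the two questions for all rational maps. We cannot exclude an impression of positive measure in Theorem B, nor the finitely many exceptional cycles in Theorem A.

The entropy formula in full generality would give $m=d$ whenever $\partial A$ is the whole Julia set. This is the case of Makienko's conjecture concerning simply connected basins. Any counterexample to that conjecture has an indecomposable Julia set [CMMR]; see [IPRX] for recent work on such sets.

**Remark 0.3 (earlier work).** Accessibility is automatic if $\partial A$ is locally connected. This covers the bounded attracting and parabolic basins of polynomials [RY]. Periodic sources are always dense in $\partial A$ [PZ]. For entire functions, Jové and Fagella [JF] prove accessibility of periodic points when the component is suitably separated from the postsingular set.

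Three ideas below come from other authors.

- Lemma 1.2 is the telescope argument of [P1, Section 2], in the form needed here.
- Cutting the sphere along a continuum through the critical values, in order to tell $A$ from its other preimages, comes from [CMMR].
- Counting the inverse branches which meet a critical value goes back to [FLM] and [L].

The paper is arranged as follows. Section 1 reduces accessibility to keeping a single point inside $A$ under pull-back. Section 2 constructs the cuts and treats periodic sources. Section 3 deals with measures.

## Section 1. An accessibility lemma.

Distances and derivatives are spherical. We use repeatedly the following consequence of the fact that $A$ is a component of the Fatou set:

$$\text{a connected subset of } f^{-k}(A) \text{ which meets } A \text{ is contained in } A. \tag{1.1}$$

Let $Q$ consist of $p$ and the forward orbits of the critical values of $f|_A$. These orbits converge to $p$, so $A\setminus Q$ is open, connected and dense in $A$.

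Let $C\subset A\setminus Q$ be finite. Fix $z_0\in A\setminus Q$. Choose a finite family $\Gamma$ of paths in $A\setminus Q$ starting at $z_0$, one ending at each point of $C\cup(f^{-1}(z_0)\cap A)$. An *edge of generation $i$* is a lift by $f^i:A\to A$ of a path of $\Gamma$. Each generation has finitely many edges. Let $\delta_j$ be the supremum of the diameters of the edges of generations $i\ge j$.

**Lemma 1.1.** *$\delta_j\to0$. If $z\in A$ and $f^n(z)\in C$, then $z_0$ is joined to $z$ by a concatenation $e_0e_1\cdots e_n$, where $e_i$ is an edge of generation $i$.*

**Proof.** Cover the paths of $\Gamma$ by finitely many discs whose doubles lie in $A\setminus Q$. By the Schwarz lemma, applied to the inverse branches on the doubled discs, the edges have uniformly bounded hyperbolic diameters in $A$. They leave every compact subset of $A$ as the generation grows, because $f^i\to p$ locally uniformly. Hence $\delta_j\to0$.

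Let $e_n$ be the lift ending at $z$ of the path from $z_0$ to $f^n(z)$. Its initial point $z'$ satisfies $f^n(z')=z_0$. If $n>0$, then $f^{n-1}(z')\in f^{-1}(z_0)\cap A$, and we repeat the construction with $z'$ and $n-1$. ♣

A *telescope* at $x\in\partial A$ consists of a small radius $r>0$ and times $0<n_1<n_2<\cdots$ with the following properties. If $B_l$ denotes the component of $f^{-n_l}(B(f^{n_l}(x),r))$ containing $x$, then

$$\sup_l \frac{n_l}{l}<\infty,\qquad f^{n_l}(B_{l+1})\subset B(f^{n_l}(x),r/2),\qquad {\rm diam}\,B_l\to0. \tag{1.2}$$

In particular $B_{l+1}\subset B_l$.

**Lemma 1.2.** *Suppose that $x\in\partial A$ has a telescope. Suppose there is a finite set $C\subset A\setminus Q$ such that, for infinitely many $t$, some $z\in A\cap B_t$ satisfies $f^{n_t}(z)\in C$. Then $x$ is accessible.*

**Proof.** Fix an integer $E\ge\sup_l n_l/l$. Then fix an integer $N_0\ge1$ with $(E+1)\delta_{N_0}<r/2$.

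Take $t$ and $z$ as in the statement, and the chain $e_0\cdots e_{n_t}$ of Lemma 1.1. For $l\le t$, let $\tau_l$ be the least $\tau\in\{0,\dots,n_t+1\}$ such that $e_i\subset B_l$ whenever $\tau\le i\le n_t$. Then $\tau_l\le\tau_{l+1}$. We claim that

$$l<t\ \text{ and }\ \tau_l>n_l+N_0\quad\Longrightarrow\quad \tau_{l+1}\ge\tau_l+E. \tag{1.3}$$

Consider the union of the edges $e_i$ with $\tau_l-1\le i\le\tau_{l+1}-1$. It is connected, it is not contained in $B_l$, and its terminal point lies in $B_{l+1}$. So it meets $\partial B_l$, and by (1.2) its image under $f^{n_l}$ has diameter at least $r/2$. That image consists of $\tau_{l+1}-\tau_l+1$ edges of generations at least $N_0$. The choice of $N_0$ gives (1.3).

Given $l\le t$, let $l'\ge l$ be the first index with $\tau_{l'}\le n_{l'}+N_0$. It exists because $\tau_t\le n_t+1$. By (1.3),

$$\tau_l\le\tau_{l'}-E(l'-l)\le n_{l'}+N_0-El'+El\le El+N_0 .$$

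This bound does not depend on $t$. Since each generation has finitely many edges, a diagonal argument gives an infinite chain $e_0e_1\cdots$ with $e_i\subset B_l$ for all $l$ and all $i\ge El+N_0$. This chain is a curve in $A$ converging to $x$. ♣

## Section 2. Cuts, and accessibility of periodic sources.

Put $P_N=\bigcup_{0\le j<N}f^j(V)$. This is the set of critical values of $f^N$. The map $f|_A$ has $m-1$ critical points, counted with multiplicity, and $f(A)=A$. Hence

$$s:=\sharp(V\setminus A)\le 2d-1-m,\qquad \sharp(P_N\setminus A)\le sN. \tag{2.1}$$

A *star* is a finite union of segments $[0,u]$ with $u\in\mathbb D$ and of complete radii $[0,\zeta)$ with $\zeta\in\partial\mathbb D$. An *$N$-cut* is a continuum $G\supset P_N$ such that $G\cap A$ is the image under $R$ of a star.

For an $N$-cut $G$, every component of $\overline{\mathbb C}\setminus G$ is simply connected. The set $A\setminus G$ has finitely many components, and it is connected if the star contains at most one complete radius.

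**Lemma 2.1.** *Let $N\ge1$.*

(a) *There is an $N$-cut $G$ such that $G\cap\partial A$ is a union of at most $\sharp(P_N\setminus A)$ impressions.*

(b) *Suppose that each point of $P_N\setminus A$ is joined to an accessible point by a path in $\overline{\mathbb C}\setminus A$. Then there is an $N$-cut which is a finite topological tree.*

(c) *Suppose that $\overline{\mathbb C}\setminus A$ is path-connected, and let $b$ be an accessible point. Then the tree $G$ in* (b) *can be chosen so that $A\setminus G$ is connected and $G\setminus A$ is empty or a tree. The endpoints of $G\setminus A$ lie in $(P_N\setminus A)\cup\{b\}$, and this tree is attached to the rest of $G$ only at $b$.*

**Proof.** In all cases start with the union of $R(0)$ and the arcs $R([0,R^{-1}(a)])$ for $a\in P_N\cap A$.

(a) For $a\in P_N\setminus A$, take a shortest segment from $a$ to ${\rm cl}\,A$, possibly degenerate. It meets ${\rm cl}\,A$ only at its endpoint, which lies in some impression $I(\zeta_a)$. Add the segment, the impression, and the ray $R([0,\zeta_a))$. The ray accumulates only in $I(\zeta_a)$, so the result is a continuum.

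(b) By Lindelöf's theorem, each accessible point is the landing point of a ray $R([0,\zeta))$. So each $a\in P_N\setminus A$ is joined to $R(0)$ by an arc which runs first in $\overline{\mathbb C}\setminus A$ and then along a ray. Add these arcs one at a time, stopping each at its first meeting with the tree already built.

(c) In this construction use the same point $b$ and the same ray for all $a$. Every arc after the first stops at $b$ or earlier. ♣

By the Schoenflies theorem for finite graphs, a homeomorphism of the sphere takes a finite tree $G$ to a polygonal one. Write ${\rm val}(q)$ for the number of branches of $G$ at $q$, with ${\rm val}(q)=0$ if $q\notin G$. Then $q$ has arbitrarily small neighbourhoods $O$ such that $O\setminus G$ has $\max({\rm val}(q),1)$ components.

**Proof of Theorem A, part 3.** Let $q\in\partial A$ be an inaccessible repelling point of period $n$. Accessibility is preserved by $f$, so no point of its cycle is accessible. Let $F$ be the branch of $f^{-n}$ fixing $q$, on a ball $B$ about $q$ so small that $F$ is a contraction of $B$ into itself.

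For $z\in A\cap B$, the integers $k\ge0$ with $F^k(z)\in A$ form an initial segment, since $f(A)=A$. Denote its supremum by $D(z)$. By (1.1), $D$ is constant on each component of $A\cap B$.

Suppose $D=\infty$ on some component. Pick a point $c\notin Q$ in it and apply Lemma 1.2 with $C=\{c\}$ and $n_l=l\Delta n$, for a large integer $\Delta$. This would make $q$ accessible. Hence $D$ is finite everywhere.

We claim that

$$D \text{ takes every value } j\ge0 \text{ in every neighbourhood of } q. \tag{2.2}$$

Take $z_i\in A$ tending to $q$. The points $w_i=F^{D(z_i)}(z_i)$ lie in $A$, tend to $q$, and satisfy $D(w_i)=0$. For fixed $j$ the points $f^{nj}(w_i)$ also tend to $q$. For large $i$ we have $F^j(f^{nj}(w_i))=w_i$, so $D(f^{nj}(w_i))=j$. This proves (2.2).

Let $N\ge n$, put $k=\lfloor N/n\rfloor$, and let $G$ be the $N$-cut of Lemma 2.1(c). Take a neighbourhood $O\subset B$ of $q$ as above, and a component $O'$ of $O\setminus G$.

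For $j\le k$, the map $F^j|_{O'}$ extends to a branch of $f^{-nj}$ on the simply connected domain $\overline{\mathbb C}\setminus G$. Since $A\setminus G$ is connected, (1.1) shows that this branch sends either all of $A\setminus G$ into $A$ or none of it. Thus $\min(D,k)$ is constant on $O'\cap A$.

The function $D$ is locally constant and $G$ is nowhere dense. By (2.2), all the values $0,1,\dots,k$ therefore occur on $(O\setminus G)\cap A$. Consequently

$${\rm val}(q)\ge \lfloor N/n\rfloor+1. \tag{2.3}$$

As $q\ne b$, this is also the valence of $q$ in the tree $G\setminus A$.

Now take $\kappa$ distinct inaccessible repelling cycles, of periods $n^{(1)},\dots,n^{(\kappa)}$, and let $N$ be large. In a finite nondegenerate tree, the sum of ${\rm val}-2$ over the branch points equals the number of endpoints minus $2$. Apply this to $G\setminus A$, using (2.3) at every point of every cycle. By (2.1),

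$$\sum_{i=1}^{\kappa}\bigl(N-2n^{(i)}\bigr)\le\sum_{i=1}^{\kappa} n^{(i)}\bigl(\lfloor N/n^{(i)}\rfloor-1\bigr)\le sN .$$

Dividing by $N$ and letting $N\to\infty$ gives $\kappa\le s$. ♣

## Section 3. Typical points and entropy.

Let $\mu$ be an ergodic invariant probability measure on $\partial A$ of positive Lyapunov exponent. By Ruelle's inequality, this includes every ergodic measure of positive entropy. Let $\tilde\mu$ be its natural extension, defined on backward orbits $\tilde x=(x_0,x_{-1},\dots)$ in $\partial A$.

We use two standard facts, for which see [PU, Sections 2.9, 11.2 and 11.3].

*Pesin theory.* There is $\lambda<1$ such that almost every $\tilde x$ admits constants $r,K>0$ with the following property. For every $k$, a univalent branch $F_k=F_{k,\tilde x}$ of $f^{-k}$ is defined on $B(x_0,r)$ and satisfies

$$F_k(x_0)=x_{-k},\qquad |F_k'|\le K\lambda^k. \tag{3.1}$$

A *block* is a set of positive $\tilde\mu$-measure on which (3.1) holds with fixed $r$ and $K$. We may always decrease $r$.

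*Rokhlin's formula.* A *$k$-cylinder over $x_0$* is the set of backward orbits of $x_0$ with prescribed $x_{-k}$. Let $p_k(\tilde x)$ be the conditional probability, given $x_0$, of the $k$-cylinder containing $\tilde x$. Then

$$-\tfrac1k\log p_k(\tilde x)\longrightarrow h_\mu(f)\quad\text{almost everywhere}. \tag{3.2}$$

Indeed $p_k(\tilde x)=\prod_{j=1}^k{\rm Jac}_\mu(x_{-j})^{-1}$, where ${\rm Jac}_\mu$ is the Jacobian of $f$ with respect to $\mu$. Since the exponent is positive, there is a one-sided generator of finite entropy, so $h_\mu(f)=\int\log{\rm Jac}_\mu\,d\mu$. Birkhoff's theorem then gives (3.2).

The next lemma replaces condition (0.3) of [P1].

**Lemma 3.1.** *Suppose there are a block $Y$ and a finite set $C\subset A\setminus Q$ such that*

$$\text{for all } \tilde x\in Y \text{ and } k\ge0,\ \text{ some } c\in C\cap B(x_0,r) \text{ satisfies } F_{k,\tilde x}(c)\in A. \tag{3.3}$$

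*Then $\mu$-almost every point is accessible, and $h_\mu(f)\le\log m$.*

**Proof.** The forward orbit of almost every $\tilde x$ visits $Y$ with positive frequency. Choose $\Delta$ with $K\lambda^\Delta<1/2$, and let $n_1<n_2<\cdots$ be every $\Delta$-th time of visit. By (3.1) these times form a telescope at $x_0$. Condition (3.3), applied at time $n_t$ with $k=n_t$, gives the point required in Lemma 1.2. So $x_0$ is accessible.

For the entropy, suppose $0<h<h_\mu(f)$. By (3.2) we may shrink $Y$ and increase $K$ so that

$$p_k\le Ke^{-kh}\quad\text{on } Y,\text{ for all } k. \tag{3.4}$$

For given $x_0$, the branch $F_k$ is determined by the pair $(c,F_k(c))$. Each $c$ has $m^k$ preimages in $A$ under $f^k$. So by (3.3), at most $\sharp C\cdot m^k$ of the $k$-cylinders over $x_0$ meet $Y$. Therefore

$$0<\tilde\mu(Y)\le \sharp C\cdot m^kKe^{-kh}\quad\text{for all } k,$$

and $h\le\log m$. ♣

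An *$N$-chart* is a simply connected Riemann surface $\mathcal D$ together with a holomorphic map $\pi:\mathcal D\to\overline{\mathbb C}\setminus P_N$ such that:

- $\pi$ is locally injective and at most two-to-one;
- $\pi^{-1}(A)$ has finitely many components.

A small ball may meet $A$ in infinitely many components. A chart gathers them into finitely many connected sets, to which (1.1) can be applied.

**Proposition 3.2.** *Let $h_\mu(f)>0$. Suppose that, for every $N$, the images of countably many $N$-charts cover $\mu$-almost all of $\partial A$. Then* (3.3) *holds for some block and some finite set $C$.*

**Proof.** Fix $0<h<h_\mu(f)$ and a block $Y_0$ satisfying (3.4). Choose $N$ so large that

$$2\,\sharp V\cdot K\sum_{k\ge N}e^{-kh}<\tilde\mu(Y_0). \tag{3.5}$$

Assign measurably to almost every $x_0$ one of the $N$-charts $(\mathcal D,\pi)$ and a point $w\in\pi^{-1}(x_0)$.

A *$k$-lift* of the chart is a holomorphic map $\Phi:\mathcal D\to\overline{\mathbb C}$ with $f^k\circ\Phi=\pi$. Since $\pi$ is locally injective, $f^k$ has no critical point in $\Phi(\mathcal D)$. So two $k$-lifts which agree at one point are equal.

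Call $\tilde x$ *$k$-liftable* if some $k$-lift $\Phi_k$ sends $w$ to $x_{-k}$. Because $\mathcal D$ is simply connected and $\pi$ omits $P_N$, every $\tilde x$ is $N$-liftable. Likewise, a $k$-liftable orbit is $(k+1)$-liftable unless $\Phi_k(\mathcal D)$ meets $V$.

Suppose that $\Phi(w')=v\in V$ for a $k$-lift $\Phi$. Then $\pi(w')=f^k(v)$, which leaves at most two choices of $w'$. The pair $(w',v)$ determines $\Phi$. Hence at most $2\,\sharp V$ of the $k$-lifts meet $V$.

Over a given $x_0$, the orbits which are $k$-liftable but not $(k+1)$-liftable thus lie in at most $2\,\sharp V$ of the $k$-cylinders. Each such cylinder meeting $Y_0$ has conditional probability at most $Ke^{-kh}$. Integrate over $x_0$ and sum over $k\ge N$. By (3.5), a subset $Y_1\subset Y_0$ of positive measure consists of orbits which are $k$-liftable for all $k$.

Pass to a subset $Y\subset Y_1$ of positive measure on which the chart is constant and $w$ lies in a fixed open disc $O\subset\mathcal D$. Take $O$ so small that ${\rm diam}\,\pi(O)<r$. Let $S_1,\dots,S_t$ be the components of $\pi^{-1}(A)$ which meet $O$. Choose $w_i\in S_i\cap O$ with $c_i=\pi(w_i)\notin Q$, and put $C=\{c_1,\dots,c_t\}$.

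Let $\tilde x\in Y$ and $k\ge0$. The set $\Phi_k(O)$ is a neighbourhood of $x_{-k}\in\partial A$, so $\Phi_k(w')\in A$ for some $w'\in O$. Then $\pi(w')\in f^k(A)=A$, so $w'$ lies in some $S_i$. By (1.1), $\Phi_k(S_i)\subset A$.

Finally $\pi(O)\subset B(x_0,r)$, and $\Phi_k=F_k\circ\pi$ on $O$, because these two lifts agree at $w$. Thus $F_k(c_i)=\Phi_k(w_i)\in A$. ♣

**Proof of Theorem B.** Let $G$ be the $N$-cut of Lemma 2.1(a). Each component of $\overline{\mathbb C}\setminus G$, with $\pi$ the inclusion, is an $N$-chart. These charts cover $\partial A$ except for finitely many impressions, which have measure zero. Apply Proposition 3.2 and Lemma 3.1. ♣

**Proof of Theorem A, parts 1 and 2.** Let $G$ be the tree of Lemma 2.1(b). Count the points of $P_N$ and the landing points of the rays among its vertices. Then every open arc of $G$ between adjacent vertices lies either in $A$ or outside $A$. The domain $\mathcal D=\overline{\mathbb C}\setminus G$ is an $N$-chart.

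The tree itself may carry $\mu$, so more charts are needed. Let $e$ be one of the open arcs lying outside $A$. Take two copies $\mathcal D_+$ and $\mathcal D_-$ of $\mathcal D$. Attach $\mathcal D_+$ to $e$ along one side of $e$, and $\mathcal D_-$ along the other.

The surface $\mathcal D_+\cup e\cup\mathcal D_-$ is simply connected by van Kampen's theorem. Its natural projection $\pi$ to the sphere is a local homeomorphism, which defines its complex structure. The projection is at most two-to-one and omits $P_N$. Moreover $\pi^{-1}(A)$ consists of two copies of $A\setminus G$. So we obtain an $N$-chart whose image contains $e$.

These charts cover $\partial A$ except for the vertices of $G$. An ergodic measure of positive entropy has no atoms. Proposition 3.2 and Lemma 3.1 therefore give part 1, together with $h_\mu(f)\le\log m$. By the variational principle, $h_{\rm top}(f|_{\partial A})\le\log m$.

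The opposite inequality is known for every basin. The coding map of a geometric coding tree in $A$ sends the measure of maximal entropy of the shift on $m$ symbols to an invariant measure on $\partial A$ of entropy $\log m$. This is the Convergence Theorem, proved in [PS] and recalled in [P1]. ♣

**Proof of Theorem C.** Normalize $R(0)=p$. Then $g=R^{-1}\circ f\circ R$ is a Blaschke product with $|g'|>1$ on $\partial\mathbb D$, and $f(I(\zeta))\subset I(g(\zeta))$. Let $G$ be the $1$-cut of Lemma 2.1(a), and put $\mathcal I=G\cap\partial A$. By (2.1), it is a union of at most $2d-1-m$ impressions.

Let $X={\rm supp}\,\mu$ be disjoint from $\mathcal I$, and fix $0<\varepsilon<{\rm dist}(X,G)$. The set

$$\mathcal R=\{(\zeta,x): x\in X\cap I(\zeta)\}$$

is compact and forward invariant under $g\times f$. None of its first coordinates is the endpoint of a complete radius of the star of $G$.

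Write $U(\zeta)=\{u\in\mathbb D:|u-\zeta|<\delta\}$. For small $\delta$, and all $(\zeta,x)\in\mathcal R$, the set $R(U(\zeta))$ misses $G$. Also the local inverse $g_\zeta^{-1}$ sending $g(\zeta)$ to $\zeta$ maps $U(g(\zeta))$ into $U(\zeta)$.

Fix $(\zeta,x)\in\mathcal R$. The set $R(U(g(\zeta)))\cup B(f(x),\varepsilon)$ is connected, so it lies in one component of $\overline{\mathbb C}\setminus G$. On this component there is a branch $F$ of $f^{-1}$ with $F(f(x))=x$.

Choose $u$ near $\zeta$ with $R(u)$ near $x$. Then $F(R(g(u)))=R(u)$. Hence $F\circ R$ and $R\circ g_\zeta^{-1}$ are two lifts of $R|_{U(g(\zeta))}$ by $f$ which agree at a point, and so they are equal. In particular

$$F\bigl(R(U(g(\zeta)))\bigr)\subset R(U(\zeta)). \tag{3.6}$$

Take a block $Y$ of backward orbits in $X$, with $Kr<\varepsilon$. By compactness of $\mathcal R$, there is a finite set $C\subset A\setminus Q$ meeting $R(U(\zeta))\cap B(x,r)$ for every $(\zeta,x)\in\mathcal R$.

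Given $\tilde x\in Y$ and $k$, choose $\zeta$ with $x_{-k}\in I(\zeta)$. Then choose $c\in C\cap R(U(g^k(\zeta)))\cap B(x_0,r)$. By (3.1) we have $F_j(B(x_0,r))\subset B(x_{-j},\varepsilon)$ for all $j$. So $F_k$ is the composition of $k$ of the branches $F$ above. Applying (3.6) $k$ times gives $F_k(c)\in R(U(\zeta))\subset A$.

This is (3.3), and Lemma 3.1 applies. For a repelling cycle, take $\mu$ equidistributed on it. ♣

**Proof of Proposition 0.1.** Let $H^+$ and $H^-$ be the open upper and lower half-planes. All postcritical points lie in $\mathbb R\cup\{\infty\}$, so all branches of all the maps $f^{-k}$ are defined on $H^\pm$.

Each set $A\cap H^\pm$ is connected or empty. This is clear if $A$ misses the real circle. Otherwise $A$ is symmetric, and complex conjugation acts on it as the reflection in a hyperbolic geodesic, whose two sides are $A\cap H^\pm$.

Take any block $Y$. Choose a finite set $C\subset A\setminus Q$ such that, for each sign, every point of ${\rm cl}(A\cap H^\pm)$ is at distance less than $r$ from $C\cap H^\pm$.

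Let $\tilde x\in Y$ and $k\ge0$. Since $x_{-k}\in\partial A$, one half-plane $H$ contains points $z\in A$ arbitrarily near $x_0$ with $F_k(z)\in A$. The restriction of $F_k$ to the connected set $B(x_0,r)\cap H$ extends to $H$. By (1.1), the extension maps $A\cap H$ into $A$. Thus (3.3) holds.

Lemma 3.1 gives accessibility, including that of repelling cycles, and the upper bound for the entropy. The lower bound is as in the proof of Theorem A. ♣
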